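\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\rmi}{\mathrm i}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Uniform Decay and Attainability of Equilibria for a Pendulum with a Liquid-Filled Cavity and Data of Arbitrary Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every weak solution for a physical pendulum filled with a viscous liquid converges exponentially fast to an equilibrium, whatever its initial energy $E$, and we identify the optimal rate. The estimates are uniform over all weak solutions. The longest transient lasts between $cE^{5/4}$ and $CE^{7/4}$ for large $E$, and each exponent is attained by a suitable cavity. The data that can lead to the upper equilibrium form a closed set, which is an analytic hypersurface near each of its points having a global strong solution. Hence the lower equilibrium is reached from an open and dense set of data in two dimensions. The same holds in three dimensions, unless strong solutions blow up for an open set of data.
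\end{abstract}

\section*{Introduction}
A pendulum that swings without friction can be brought to rest by a viscous liquid sealed inside it. The mechanism is indirect. Energy is lost only through the motion of the liquid relative to the body, and this motion is driven only by the angular acceleration. Three questions arise: how long the system takes to come near an equilibrium, how fast it converges afterwards, and which equilibrium it selects.

For the full Navier--Stokes model, Galdi and Mazzone \cite{GM1} proved that weak solutions tend to the lower or to the upper equilibrium. In \cite[Theorem 3.1]{GM2} they showed that the convergence is exponential if the initial energy is below that of the upper equilibrium. There, the time at which the decay sets in and the constant in front of the exponential depend on the solution, and the rate is not identified. For a body moving by inertia, convergence was studied in \cite{DGMZ,Ga}, and Mazzone, Pr\"uss and Simonett \cite{MPS1,MPS2} proved exponential convergence of every weak solution, again from a time depending on the solution. Their method could presumably give the same qualitative statement for the pendulum. Later work on heavy bodies treats the spinning top \cite{GM3} and the pendulum with a compressible fluid \cite{GMNS}. We know of no bound on the duration of the transient, and of no result on the selection of the equilibrium for general data above the energy threshold.

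We remove the restriction on the energy and address all three questions. In Section 1 we construct a family of strict Lyapunov functionals, which require no more regularity than a weak solution has. Correcting the energy by small cross terms is a familiar device for damped oscillations \cite{HJ}. Here the cross term is built from a field cut off in a boundary layer, in the manner of Hopf \cite{Ho} and Kato \cite{Ka}, with thickness adapted to the angular velocity.

In Section 2 we deduce that, after a time $C(1+E^{7/4})$, a weak solution of energy at most $E$ may linger once near the upper equilibrium, and then either converges to it or falls to the lower one. Both stages obey exponential estimates whose constants depend neither on the solution nor on $E$; see Theorem \ref{th:main}. We then prove that for every cavity the longest transient lasts between $cE^{5/4}$ and $CE^{7/4}$. A ball attains the second exponent and a suitably tilted spheroid attains the first; see Theorem \ref{th:time}. The lower bounds use a variant of the background flow method \cite{DC}. The spheroid exploits the uniform-vorticity flows of Poincar\'e \cite{Po}. Their resonance, and dissipation in Ekman layers, are well known in the theory of librating containers \cite{VCN,MD}. In Section 3 we pass to the strong norms of \cite{GM2} and find the optimal rate; see Theorems \ref{th:strong} and \ref{th:rate}.

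Section 4 concerns the selection of the equilibrium. One would like to know that the lower one is reached from an open and dense set of data. We prove this for planar flows. In three dimensions we show that it can fail only if there is an open set of data whose strong solutions blow up, and we have not been able to exclude that possibility. If the viscosity is large and the liquid is initially at relative rest, we prove unconditionally that only a discrete set of angular velocities leads to the upper equilibrium, with no bound on the energy; see Theorems \ref{th:gen} and \ref{th:uncond}.

As for notation, the cavity $\Omega\subset\R^3$ is a bounded domain of class $C^2$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$, and $\|\cdot\|_q$, $\|\cdot\|_{2,2}$ for the norms of $L^q$ and $W^{2,2}$. Further, $P$ is the Helmholtz projector onto $L^2_\sigma$, $V=L^2_\sigma\cap W^{1,2}_0$, and $A=-P\Delta$, with $D(A)=V\cap W^{2,2}$. Unless otherwise stated, $c,C,C_1,\dots$ are positive constants that depend only on $\Omega$ and on the parameters $\nu,\kappa,g$ below.

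\section{A Family of Lyapunov Functionals}
Let the body turn about a horizontal axis directed along $e_3$. Let $\varphi$ be its angle from the lower equilibrium and $v$ the relative velocity of the liquid. With $b:=e_3\times x$, the equations of motion in the frame of the body are \cite{GM2}
\begin{equation}\label{sys}
\begin{gathered}
v_t+\dot\omega\,b+v\cdot\nabla v+2\omega\,e_3\times v=\nu\Delta v-\nabla p,\qquad \nabla\cdot v=0,\qquad v|_{\partial\Omega}=0,\\
\dot m=-g\sin\varphi,\qquad \dot\varphi=\omega=m+a,\qquad a:=-\kappa\,(b,v).
\end{gathered}
\end{equation}
In the notation of \cite{GM2}, $\nu=\mu/\rho$, $\kappa=\rho/{\sf C}$ and $g=\beta^2/{\sf C}$, where ${\sf C}$ is the total moment of inertia. Thus ${\sf C}m$ is the total angular momentum, and $\kappa\|b\|^2<1$. The state of the system is $u=(v,m,\varphi)$. The equilibria $(0,0,k\pi)$ are called \emph{lower} for even $k$ and \emph{upper} for odd $k$.

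Put $\psi:=Pb$, which is not zero because $\curl\psi=2e_3$, and
$$
Sv:=v-\kappa(\psi,v)\psi,\qquad Jv:=P(e_3\times v).
$$
On $L^2_\sigma$ the operator $J$ is skew-symmetric, and $S$ is symmetric with $1-\kappa\|\psi\|^2\le S\le1$. The energy, divided by ${\sf C}$, is
$$
H:=\kappa K+\tfrac12m^2+g(1-\cos\varphi),\qquad K:=\tfrac12(Sv,v).
$$

\begin{defn}
A \emph{weak solution} is a triple with $v\in C_w([0,\infty);L^2_\sigma)\cap L^2(0,\infty;V)$ and $m,\varphi\in C^1([0,\infty))$ that satisfies the second line of \eqref{sys} and the following two conditions.

(a) For every $w\in V$, the function $(Sv,w)$ is locally absolutely continuous and
\begin{equation}\label{weak}
\frac d{dt}(Sv,w)=g\sin\varphi\,(b,w)+r(w),\qquad r(w):=-\nu(\nabla v,\nabla w)-2\omega(e_3\times v,w)+(v\cdot\nabla w,v).
\end{equation}

(b) There is a set $G\subset[0,\infty)$ of full measure, containing $0$, such that
\begin{equation}\label{en}
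H(t)+\kappa\nu\int_s^t\|\nabla v\|^2\le H(s)\qquad\text{for all } s\in G,\ t\ge s.
\end{equation}
\end{defn}

Up to the normalization of the energy, this is the class used in \cite{GM1,GM2}. It is shown in \cite{GM1} that a weak solution exists for every datum in $X_0:=L^2_\sigma\times\R^2$. The energy restriction of \cite{GM2} amounts to $H(0)<2g$.

Since $\frac d{dt}(\frac12m^2-g\cos\varphi)=ga\sin\varphi$, \eqref{en} is equivalent to
\begin{equation}\label{enK}
K(t)+\nu\int_s^t\|\nabla v\|^2\le K(s)+g\int_s^t\sin\varphi\,(b,v).
\end{equation}
We measure the distance from the set of equilibria by
$$
d^2:=\|v\|^2+m^2+\sin^2\varphi .
$$
Since $1-|\cos\varphi|\le\sin^2\varphi\le2(1-\cos\varphi)$, we have
\begin{equation}\label{Hd}
d^2\le CH,\qquad 0\le H-g(1-\cos\varphi)\le Cd^2,\qquad \dist(H,\{0,2g\})\le Cd^2 .
\end{equation}

Let $\Omega_\delta$ be the set of points of $\Omega$ at distance less than $\delta$ from $\partial\Omega$, so that $|\Omega_\delta|\le C\delta$. Fix $\delta_0$ with $|\Omega_{\delta_0}|\le|\Omega|/2$. Given $\Lambda\ge1$, set $\delta:=\delta_0\Lambda^{-1/2}$ and choose $\zeta\in C_0^\infty(\Omega;[0,1])$ with $\zeta=1$ outside $\Omega_\delta$ and $|\nabla^k\zeta|\le C\delta^{-k}$ for $k\le3$. We shall use Hardy's inequality $\|f/\dist(\cdot,\partial\Omega)\|\le C\|\nabla f\|$, $f\in W^{1,2}_0$.

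\begin{lemm}\label{le:W}
For $\Lambda\ge1$ and $\eta\in\{0,1\}$ there is a solenoidal field $W=W_\eta\in C_0^\infty(\Omega)$ such that $\kappa(b,W)=\eta$ and, for all $f,h\in W_0^{1,2}$,
\begin{equation}\label{W}
\begin{gathered}
|(f,W-b)|\le C\Lambda^{-1/4}\|\nabla f\|,\qquad |(f\cdot\nabla W,h)|\le C\|\nabla f\|\,\|\nabla h\|,\\
\|W\|\le C\Lambda^{1/4},\qquad\|\nabla W\|\le C\Lambda^{3/4}.
\end{gathered}
\end{equation}
Moreover, whenever $|\omega|\le C\Lambda$,
\begin{equation}\label{rW}
|r(W)|\le C\big(\Lambda^{3/4}\|\nabla v\|+\|\nabla v\|^2\big).
\end{equation}
\end{lemm}
\begin{proof}
Let $\Psi:=c_0-\frac12(x_1^2+x_2^2)$, so that $\curl(\Psi e_3)=b$, and set $W:=\curl(\zeta\Psi e_3)$. Then $(b,W)=2\int\zeta\Psi$. Since $\int\zeta\ge|\Omega|/2$, the condition $\kappa(b,W)=\eta$ determines $c_0$, and $|c_0|\le C$. As $f$ vanishes on $\partial\Omega$,
$$
|(f,W-b)|=|(\curl f,(\zeta-1)\Psi e_3)|\le C|\Omega_\delta|^{1/2}\|\nabla f\|.
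$$
Outside $\Omega_\delta$ we have $W=b$, and inside it $|W|\le C\delta^{-1}$ and $|\nabla W|\le C\delta^{-2}$. This and Hardy's inequality give the rest of \eqref{W}. Finally,
\begin{equation}\label{cor}
(e_3\times v,b)=\big(v,\nabla\tfrac12(x_1^2+x_2^2)\big)=0 .
\end{equation}
Hence the Coriolis term in $r(W)$ equals $-2\omega(e_3\times v,W-b)$, and \eqref{rW} follows.
\end{proof}

\begin{prop}\label{pr:F}
For each $\Lambda\ge1$ there is a functional $F_\Lambda$ on $X_0$, with $|F_\Lambda-H|\le\min\{H/2,d^2\}$, having the following property. Along any weak solution, if $s\in G$ and $H(s)\le\Lambda^2$, then
\begin{equation}\label{F}
F_\Lambda(t)+c\int_s^t\big(\|\nabla v\|^2+\Lambda^{-7/2}d^2\big)\le F_\Lambda(s),\qquad t\ge s.
\end{equation}
The constant $c$ does not depend on $\Lambda$.
\end{prop}
\begin{proof}
For $t\ge s$ we have $m^2\le2\Lambda^2$ and $|\omega|\le C\Lambda$. Set
$$
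Y:=\kappa(Sv,W_1)=\kappa(v,W_1-b),\qquad Z:=m\sin\varphi\cos\varphi .
$$
By Lemma \ref{le:W}, $|Y|\le C\Lambda^{-1/4}\|\nabla v\|$ and $|Y|\le C\Lambda^{1/4}\|v\|$. By \eqref{weak}, $\dot Y=g\sin\varphi+\kappa r(W_1)$. Therefore
\begin{align*}
\frac d{dt}(Y\sin\varphi)&=g\sin^2\varphi+\kappa r(W_1)\sin\varphi+(m+a)Y\cos\varphi\\
&\ge\frac g2\sin^2\varphi-C\Lambda^{3/2}\|\nabla v\|^2-C\frac{|m|}\Lambda\,\Lambda^{3/4}\|\nabla v\|.
\end{align*}
Next, using $\cos2\varphi=1-2\sin^2\varphi$,
\begin{equation}\label{Z}
\dot Z=-g\sin^2\varphi\cos\varphi+m(m+a)\cos2\varphi\ge\tfrac12m^2-\tfrac12a^2-(g+4)\Lambda^2\sin^2\varphi .
\end{equation}
Let $\eta_0:=g/(4g+16)$ and $\Gamma:=Y\sin\varphi+\eta_0\Lambda^{-2}Z$. Young's inequality gives
$$
\dot\Gamma\ge\frac g4\sin^2\varphi+\frac{\eta_0}4\,\frac{m^2}{\Lambda^2}-C_1\Lambda^{3/2}\|\nabla v\|^2 .
$$
Moreover, $|\Gamma|\le C\Lambda^{1/4}d^2$ on all of $X_0$. In view of \eqref{en}, \eqref{Hd} and the Poincar\'e inequality, the functional $F_\Lambda:=H-\varepsilon\Lambda^{-3/2}\Gamma$ has the stated properties for a small $\varepsilon>0$ independent of $\Lambda$.
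\end{proof}

\section{Asymptotic Behavior for Initial Data of Arbitrary Energy}
The distances from the lower $(+)$ and the upper $(-)$ equilibrium are measured by
$$
D_\pm:=\|v\|+|m|+(1\mp\cos\varphi)^{1/2}.
$$

\begin{theo}\label{th:main}
There are constants $c,C,C_0>0$ with the following property. Let $E\ge0$ and $T:=C_0(1+E^{7/4})$. For every weak solution with $H(0)\le E$ there is $\tau\in[T,\infty]$ such that
\begin{align}
D_-(t)&\le C\big(e^{-c(t-T)}+e^{-c(\tau-t)}\big)&&\text{for } T\le t<\tau,\label{up}\\
D_+(t)&\le Ce^{-c(t-\tau)}&&\text{for } t\ge\tau.\label{down}
\end{align}
In particular, the solution converges exponentially to a lower equilibrium if $\tau<\infty$, and to an upper one if $\tau=\infty$.
\end{theo}
\begin{proof}
\emph{Step 1: large energies.} Put $\Lambda_0^2:=\max\{1,4g\}$ and $\Lambda_k:=2^k\Lambda_0$. Suppose that $k\ge1$ and
\begin{equation}\label{I}
I=(s,t),\qquad s\in G,\qquad H(s)\le\Lambda_k^2,\qquad H>\Lambda_{k-1}^2\ \text{ a.e.\ in } I .
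\end{equation}
By \eqref{Hd}, $d^2\ge c(H-2g)\ge c\Lambda_k^2$ a.e.\ in $I$. Since $0\le F_{\Lambda_k}\le2H$, \eqref{F} gives $|I|\le C\Lambda_k^{7/2}$. Summing over $k$, we find $t_1\in G$ with $t_1\le T$ and $H(t_1)\le\Lambda_0^2$, provided $C_0$ is large enough.

\emph{Step 2: a scalar inequality.} Write $F:=F_{\Lambda_0}$ and $\bar F(t):=\inf\{F(s):s\in G\cap[t_1,t]\}$. This function is nonincreasing, and $0\le\bar F\le2\Lambda_0^2$. By \eqref{F} it equals $F$ on $G\cap[t_1,\infty)$ and, as $G$ is dense,
\begin{equation}\label{barF}
\bar F(t)+c\int_s^t\big(\|\nabla v\|^2+d^2\big)\le\bar F(s)\qquad\text{for all } t_1\le s\le t .
\end{equation}
Since $|F-H|\le d^2$, \eqref{Hd} yields, in the sense of distributions,
$$
\frac{d\bar F}{dt}\le-c\,\dist(\bar F,\{0,2g\}).
$$
Define $\tau:=\inf\{t\ge T:\bar F(t)\le g\}$. On $(T,\tau)$ the function $q:=\bar F-2g$ satisfies $q>-g$ and $\dot q\le-c|q|$. Hence both $e^{ct}q$ and $e^{-ct}q$ are nonincreasing there. On $(\tau,\infty)$, $e^{ct}\bar F$ is nonincreasing. It follows that
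\begin{equation}\label{scal}
-ge^{-c(\tau-t)}\le\bar F(t)-2g\le Ce^{-c(t-T)}\ \text{ on }(T,\tau),\qquad \bar F(t)\le ge^{-c(t-\tau)}\ \text{ on }(\tau,\infty).
\end{equation}

\emph{Step 3: pointwise bounds.} Adding to \eqref{enK} the identities for $m^2$ and $\sin^2\varphi$, we get
\begin{equation}\label{dd}
d^2(t)\le Cd^2(s)+C\int_s^td^2,\qquad s\in G,\ t\ge s .
\end{equation}
We average over $s\in(t-1,t)$ and use \eqref{barF} to obtain
\begin{equation}\label{dF}
d^2(t)+\int_{t-1}^t\|\nabla v\|^2\le C\big(\bar F(t-1)-\bar F(t)\big),\qquad t\ge T+1 .
\end{equation}
By \eqref{Hd} we also have, for a.a.\ $t\ge T$,
$$
g(1+\cos\varphi)\le|\bar F-2g|+Cd^2,\qquad g(1-\cos\varphi)\le2\bar F .
$$
Together with \eqref{scal} and the continuity of $\varphi$, these bounds prove \eqref{up} for $t>T+1$ and \eqref{down} for $t>\tau+1$, after halving $c$. For the remaining $t$ the estimates follow from $H\le\Lambda_0^2$.
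\end{proof}

\begin{rem}\label{re:low}
Suppose $H(0)\le E<2g$. Then $2g-E\le2g-H\le gD_-^2$ at all times. Evaluating \eqref{up} at $(T+\tau)/2$ gives $\tau\le T+C\log\big(C/(2g-E)\big)$. So, in the range considered in \cite{GM2}, all constants are controlled by the data.
\end{rem}

We next ask whether the exponent $7/4$ is optimal. Let $\Theta(E)$ be the supremum, over all weak solutions with $H(0)\le E$, of the measure of the set $\{t\ge0:\min(D_+(t),D_-(t))\ge1\}$.

\begin{theo}\label{th:time}
The following estimates hold for all sufficiently large $E$.
\begin{itemize}
\item[\rm(a)] For every cavity, $cE^{5/4}\le\Theta(E)\le CE^{7/4}$.
\item[\rm(b)] If $\Omega$ is invariant under the rotations about a line parallel to $e_3$, then $\Theta(E)\ge cE^{7/4}$.
\item[\rm(c)] Let $\Omega$ be an oblate spheroid, and fix $\nu,g,\kappa$ so that $\kappa\|b\|^2<1$ for every orientation of $\Omega$ about its center. Then there is an orientation for which $\Theta(E)\le CE^{5/4}$.
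\end{itemize}
\end{theo}
\begin{proof}
The upper bound in (a) follows from Theorem \ref{th:main}. Moving the origin changes $b$ by a constant vector, which is a gradient. So in (b) and (c) we may place the origin on the line of symmetry and at the center, respectively.

\emph{The lower bounds.} Let $\Lambda:=E^{1/2}$. In case (a) take $w:=W_0$ and $\varrho:=\Lambda^{-1/4}$. In case (b) we have $b=\psi$; we choose $\zeta$ invariant under the rotations and take $w:=\zeta b\in V$ and $\varrho:=\Lambda^{-3/4}$. In both cases $s_w:=1-\kappa(b,w)$ lies in $[1-\kappa\|\psi\|^2,1]$, and
$$
|(f,w-b)|\le C\varrho\|\nabla f\|,\qquad\|\nabla w\|\le C\Lambda\varrho,\qquad|(f\cdot\nabla w,f)|\le C\|\nabla f\|^2
$$
for $f\in W^{1,2}_0$. In case (b) this follows from $|\nabla w|\le C\delta^{-1}$ in $\Omega_\delta$ and $\|f\|_{L^2(\Omega_\delta)}\le C\delta\|\nabla f\|$.

Consider any weak solution with $m(0)=\Lambda$ and $H(0)\le\Lambda^2$; for instance, let $v(0)=0$. By \eqref{cor},
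$$
|r(w)|\le C\big(\Lambda\varrho\|\nabla v\|+\|\nabla v\|^2\big).
$$
Let $t_*$ be the first time at which $m=\Lambda/2$. On $[0,t_*]$ define
$$
\theta:=\frac{g\cos\varphi}{s_w\,m},\qquad Q:=\tfrac12m^2-g\cos\varphi-\kappa\theta\,(Sv,w)-\tfrac12\kappa s_w(b,w)\,\theta^2 .
$$
Since $(Sv,w)=s_w(b,v)+(v,w-b)$, \eqref{weak} gives
$$
-\dot Q/\kappa=(g\sin\varphi+s_w\dot\theta)\big((b,v)+\theta(b,w)\big)+\dot\theta\,(v,w-b)+\theta\,r(w).
$$
Now $|\theta|\le C/\Lambda$, and
$$
g\sin\varphi+s_w\dot\theta=-\frac{ga\sin\varphi}m+\frac{g^2\sin\varphi\cos\varphi}{m^2}.
$$
In particular $|\dot\theta|\le C$, and we obtain
$$
|\dot Q|\le C\big(\varrho\|\nabla v\|+\Lambda^{-1}\|\nabla v\|^2+\Lambda^{-3}\big).
$$
We also have $|Q-\frac12m^2|\le C\Lambda$ and, by \eqref{en}, $\int_0^\infty\|\nabla v\|^2\le C\Lambda^2$. Integration over $(0,t_*)$ yields
$$
\tfrac38\Lambda^2\le C\big(\Lambda+\varrho\Lambda t_*^{1/2}+\Lambda^{-3}t_*\big).
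$$
For large $\Lambda$ this forces $t_*\ge c\Lambda^2\varrho^{-2}$, which is $cE^{5/4}$ in case (a) and $cE^{7/4}$ in case (b). Since $D_\pm\ge m\ge1$ on $[0,t_*]$, both lower bounds follow.

\emph{A resonant mode of the spheroid.} Write $\Omega=\{x\cdot Bx<1\}$ with $B$ symmetric, and let $\cU:=\{\xi\times Bx:\xi\in\R^3\}\subset L^2_\sigma$. A field in $\cU$ has constant curl. If this curl vanishes, the field is a gradient and hence zero. So $\curl:\cU\to\R^3$ is bijective, and $P$ maps any linear field to the element of $\cU$ with the same curl. Consequently $\psi\in\cU$, the operators $S$ and $J$ leave $\cU$ invariant, and $\curl JU=-\partial_3U$ for $U\in\cU$. The operator $2S^{-1}J$ on $\cU$ is skew with respect to $(S\,\cdot,\cdot)$. Its eigenvalues are therefore $0,\pm\rmi\varpi$, where $\varpi\ge0$ depends continuously on the orientation.

Suppose that the semi-axes $a_1,a_2,a_3$ lie along the coordinate axes. The fields $U_1=(a_1^2x_3,0,-a_3^2x_1)$ and $U_2=(0,a_2^2x_3,-a_3^2x_2)$ belong to $\cU$ and are orthogonal to $b$, so $SU_i=U_i$. Comparing curls, we find
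$$
JU_1=\frac{a_1^2}{a_2^2+a_3^2}U_2,\qquad JU_2=-\frac{a_2^2}{a_1^2+a_3^2}U_1,\qquad\varpi^2=\frac{4a_1^2a_2^2}{(a_1^2+a_3^2)(a_2^2+a_3^2)}.
$$
Thus $\varpi>1$ if the short axis is parallel to $e_3$, and $\varpi<1$ if it is perpendicular to $e_3$. We fix an oblique orientation with $\varpi=1$, and a complex field $U=\xi\times Bx\ne0$ with $2JU=-\rmi SU$. The product $(\cdot,\cdot)$ is extended bilinearly.

We claim that $(b,U)\ne0$. Otherwise $SU=U$, so $U$ and $\bar U$ span the complexified range of $J|_\cU$. Then $\psi$ is orthogonal to this range, and $J\psi=0$, that is, $\partial_3\psi=0$. Since $\curl\psi=2e_3$, it follows that $\psi_3\equiv0$. Writing $\psi=\xi'\times Bx$, we get $\xi'\parallel e_3$, and then $\partial_3\psi=0$ gives $Be_3\parallel e_3$. This is impossible for an oblique orientation. We normalize $(b,U)=1$.

\emph{The upper bound in {\rm(c)}.} It suffices to show that an interval as in \eqref{I} has length at most $C\Lambda^{5/2}$ when $\Lambda=\Lambda_k$ is large. We have $U=\curl\Xi$, where $\Xi:=\frac12(1-x\cdot Bx)\xi$ vanishes on $\partial\Omega$. Set $\tilde U:=\curl(\zeta\Xi)$. Since $|\Xi|\le C\delta$ in $\Omega_\delta$, the computation of Lemma \ref{le:W} gives, for $f\in W^{1,2}_0$,
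\begin{gather*}
|(f,\tilde U-U)|\le C\Lambda^{-3/4}\|\nabla f\|,\qquad|(b,\tilde U-U)|\le C\Lambda^{-1},\\
\|\tilde U\|\le C,\qquad\|\nabla\tilde U\|\le C\Lambda^{1/4},\qquad|(f\cdot\nabla\tilde U,f)|\le C\|\nabla f\|^2 .
\end{gather*}
By the choice of $U$, $\rmi(Sv,U)-2(e_3\times v,U)=0$. Hence $\tilde Y:=e^{\rmi\varphi}(Sv,\tilde U)$ satisfies
$$
e^{-\rmi\varphi}\frac{d\tilde Y}{dt}=g\sin\varphi\,(b,\tilde U)+\omega\,(\rmi Sv-2e_3\times v,\tilde U-U)-\nu(\nabla v,\nabla\tilde U)+(v\cdot\nabla\tilde U,v),
$$
and so
$$
\operatorname{Im}\frac{d\tilde Y}{dt}\ge g\sin^2\varphi-C\big(\Lambda^{-1}+\Lambda^{1/4}\|\nabla v\|+\|\nabla v\|^2\big).
$$
As $|\tilde Y|\le C\Lambda$ and $\int_I\|\nabla v\|^2\le C\Lambda^2$, we infer
$$
\int_I\sin^2\varphi\le C\big(\Lambda^2+\Lambda^{-1}|I|+\Lambda^{5/4}|I|^{1/2}\big).
$$
On the other hand, integrating \eqref{Z} gives $c\Lambda^2|I|\le\int_Id^2\le C\Lambda^2+C\Lambda^2\int_I\sin^2\varphi$. These two inequalities imply $|I|\le C\Lambda^{5/2}$ for large $\Lambda$. Theorem \ref{th:main} then holds with $T=C_0(1+E^{5/4})$, which proves (c).
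\end{proof}

\section{Regularity and Optimal Rate of Decay}
We give $X_0$ the product $\langle u,\tilde u\rangle:=\kappa(Sv,\tilde v)+m\tilde m+g\varphi\tilde\varphi$. The operator $\cA u:=(\nu S^{-1}Av,m,\varphi)$ is self-adjoint and positive, with compact inverse. Let $X_s$, $s\in\R$, be its scale of fractional power spaces. Then $X_1=D(A)\times\R^2$ and $\cV:=X_{1/2}=V\times\R^2$. By interpolation, the velocity component of $X_{1/4}$ embeds in $L^3$, and that of $X_{3/4}$ in $W^{1,3}$. The system \eqref{sys} reads
$$
\dot u+\cA u=\mathcal F(u):=\big(S^{-1}f,\ m-g\sin\varphi,\ \varphi+\omega\big),\qquad f:=g\sin\varphi\,\psi-2\omega Jv-P(v\cdot\nabla v).
$$
Since $|(v\cdot\nabla v,w)|\le\|v\|_6\|\nabla v\|\,\|w\|_3$, the map $\mathcal F:\cV\to X_{-1/4}$ is analytic, and Lipschitz on bounded sets.

We use the following facts from \cite[Sections 3.3 and 3.4]{He}. Each $u_0\in\cV$ has a unique maximal \emph{strong solution} $u(t)=\Phi_t(u_0)$ in $C([0,t^+);\cV)$, with $u(t)\in X_{3/4}$ for $t>0$. If $t^+<\infty$, the solution is unbounded in $\cV$. The map $(t,u_0)\mapsto\Phi_t(u_0)\in\cV$ is continuous on its domain, which is relatively open, and it is analytic for $t>0$. Its derivative with respect to $u_0$ solves the linearized equation.

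For $t>0$ we thus have $f\in L^2$, so that $v\in D(A)$ and \eqref{en} holds with equality. From $Sv_t+\nu Av=f$ and $\|v\cdot\nabla v\|\le C\|\nabla v\|^{3/2}\|Av\|^{1/2}$ we get
\begin{equation}\label{Av}
\|Av\|\le C\big(\|v_t\|+|\sin\varphi|+|\omega|\,\|v\|+\|\nabla v\|^3\big).
\end{equation}
Expanding $(S^{-1}f,f)$, we also get
\begin{equation}\label{H1}
(Sv_t,v_t)+\frac{\nu^2}2\|Av\|^2+\nu\frac d{dt}\|\nabla v\|^2\le C\big(g^2+\omega^2\|v\|^2+\nu^{-2}\|\nabla v\|^6\big),
\end{equation}
where $C$ is independent of $\nu$ and $g$. Hence $\|Av\|$ is locally bounded on $(0,t^+)$ and square integrable near $t=0$.

\begin{lemm}\label{le:ws}
Let $u$ be a weak solution, $s\in G$ and $u(s)\in\cV$. Then $u(t)=\Phi_{t-s}(u(s))$ as long as the right side exists. Moreover, there is $\varepsilon_0>0$ such that, if $\|u(s)-e\|_\cV\le\varepsilon_0$ for an equilibrium $e$, then $u$ is strong on $[s,s+3]$ and
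$$
\|u(t)-e\|_{X_1}+\|\dot u(t)\|_\cV\le C\|u(s)-e\|_\cV,\qquad s+1\le t\le s+2 .
$$
\end{lemm}
\begin{proof}
The first statement follows by the classical argument of \cite{Se}. Let $\bar u$ be the strong solution, and $z:=v-\bar v$. As $\bar v$ is smooth in time with values in $V$ for $t>s$, we may differentiate $(Sv,\bar v)$ by means of \eqref{weak}. Combining the result with \eqref{enK} for $v$ and $\bar v$, we obtain
$$
\tfrac12(Sz,z)(t)+\nu\int_s^t\|\nabla z\|^2\le\int_s^t\Big[g(\sin\varphi-\sin\bar\varphi)(b,z)-2(\omega-\bar\omega)(e_3\times\bar v,z)-(z\cdot\nabla\bar v,z)\Big].
$$
The last term is bounded by $\nu\|\nabla z\|^2+C\|\nabla\bar v\|^4\|z\|^2$. We add the equations for $(m-\bar m)^2$ and $(\varphi-\bar\varphi)^2$ and conclude by Gronwall's lemma.

For the second statement, note that $\Phi_t(u_0)-e$ and $\partial_t\Phi_t(u_0)$ are $C^1$ near the compact set $[1,2]\times\{e\}$ and vanish on it. The mean value theorem and \eqref{Av} give the estimate.
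\end{proof}

Define $\mathcal D_\pm:=\|v\|_{2,2}+\|v_t\|+|\omega|+|\dot\omega|+(1\mp\cos\varphi)^{1/2}$. For the upper sign this is equivalent to the quantity estimated in \cite[Theorem 3.1]{GM2}.

\begin{theo}\label{th:strong}
There is $C_1>0$ such that, in Theorem \ref{th:main}, the solution is strong for $T+C_1\le t\le\tau-C_1$ and for $t\ge\tau+C_1$. On these intervals \eqref{up} and \eqref{down} hold with $\mathcal D_\pm$ in place of $D_\pm$.
\end{theo}
\begin{proof}
Let $\epsilon(t)$ be the right side of the relevant estimate. By \eqref{scal} and \eqref{dF}, there are $s\in G\cap(t-2,t-1)$ and an equilibrium $e$ of the relevant type with $\|u(s)-e\|_\cV\le C\epsilon(t)$. This is less than $\varepsilon_0$ if $C_1$ is large. Now apply Lemma \ref{le:ws}, together with $\dot\omega=\dot m-\kappa(b,v_t)$.
\end{proof}

Near a lower $(+)$ or upper $(-)$ equilibrium $e$, the difference $z:=u-e=(v,m,\phi)$ solves $\dot z+L_\pm z=N(z)$. Here $N:\cV\to X_{-1/4}$ is analytic and vanishes to second order at $0$, and
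$$
L_\pm z:=\big(\nu S^{-1}Av\mp g\phi\,S^{-1}\psi,\ \pm g\phi,\ -\omega\big),\qquad\omega=m-\kappa(\psi,v).
$$
Since $L_\pm-\cA$ is bounded in $X_0$, the operator $L_\pm$ is sectorial in $X_0$ and in $X_{-1/4}$, with compact resolvent. The following spectral facts are essentially known; see \cite{KK} and \cite[Section 2]{GM2}.

\begin{lemm}
All eigenvalues of $L_+$ have positive real part. The operator $L_-$ is self-adjoint and invertible, and has exactly one negative eigenvalue, which is simple.
\end{lemm}
\begin{proof}
A direct computation gives $\langle L_\pm z,\tilde z\rangle=\kappa\nu(\nabla v,\nabla\tilde v)+g(\pm\phi\tilde\omega-\omega\tilde\phi)$. An eigenvector of $L_+$ with $\operatorname{Re}\lambda\le0$ therefore has $v=0$. The first and third components of the equation then give $\phi=m=0$, a contradiction. The operator $L_-$ is symmetric, and its kernel is trivial by inspection. Its quadratic form $\kappa\nu\|\nabla v\|^2-2g\phi\omega$ takes negative values and is nonnegative on the hyperplane $\phi=0$.
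\end{proof}

Let $\sigma_\pm$ be the least positive real part of an eigenvalue of $L_\pm$. Let $j_\pm+1$ be the size of the largest Jordan block on the line $\operatorname{Re}\lambda=\sigma_\pm$; thus $j_-=0$.

\begin{theo}\label{th:rate}
Every weak solution satisfies $\mathcal D_\pm(t)=O(t^{j_\pm}e^{-\sigma_\pm t})$ as $t\to\infty$, the sign being that of its limit. For each sign there are solutions converging to the corresponding equilibrium with $D_\pm(t)\ge c'\,t^{j_\pm}e^{-\sigma_\pm t}$ for large $t$ and some $c'>0$.
\end{theo}
\begin{proof}
We drop the sign and use the Lyapunov--Perron method, as in \cite[Section 5.2]{He}. Let $P_s$ and $P_u$ be the spectral projections of $L$ for $\operatorname{Re}\lambda>0$ and $\operatorname{Re}\lambda<0$. The solutions that are bounded in $\cV$ on $[0,\infty)$ are the bounded solutions of
\begin{equation}\label{LP}
z(t)=e^{-tL}y+\int_0^te^{-(t-s)L}P_sN(z(s))\,ds-\int_t^\infty e^{-(t-s)L}P_uN(z(s))\,ds,
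\end{equation}
where $y=P_sz(0)$. For every $\gamma'<\sigma$, the norm of $e^{-tL}P_s:X_{-1/4}\to\cV$ is at most $C(\gamma')\,t^{-3/4}e^{-\gamma't}$. Hence, for $0\le\gamma<\sigma$, the right side of \eqref{LP} is an analytic map of $(y,z)$ in the norm $\sup_te^{\gamma t}\|z(t)\|_\cV$. Its derivative in $z$ vanishes at the origin. We apply the implicit function theorem with $\gamma=0$ and with $\gamma=2\sigma/3$. There is then $\rho_0>0$ such that, for small $y$, \eqref{LP} has exactly one solution $z[y]$ with $\sup_t\|z(t)\|_\cV\le\rho_0$. It is analytic in $y$, and
$$
\|z[y](t)\|_\cV\le C\|y\|_\cV\,e^{-2\sigma t/3}.
$$
Thus $\|N(z(t))\|_{X_{-1/4}}\le C\|y\|_\cV^2e^{-4\sigma t/3}$. Let $\Pi$ be the spectral projection for the line $\operatorname{Re}\lambda=\sigma$. Splitting \eqref{LP} with $\Pi$, we obtain, in $\cV$ and for some $\gamma_1>\sigma$,
$$
z(t)=e^{-tL}y_\infty+O(e^{-\gamma_1t}),\qquad y_\infty:=\Pi y+\int_0^\infty e^{sL}\Pi N(z(s))\,ds=\Pi y+O(\|y\|_\cV^2).
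$$
By Theorem \ref{th:strong}, every weak solution is eventually of the form $e+z[y]$, up to a shift of time. The upper bound follows, with the help of Lemma \ref{le:ws}. The lower bound holds whenever $\mathcal N^jy_\infty\ne0$, where $\mathcal N$ is the nilpotent part of $L$ on the range of $\Pi$. This is the case if $y$ is a small nonzero multiple of a vector $y_0$ in that range with $\mathcal N^jy_0\ne0$.
\end{proof}

\begin{rem}\label{re:ell}
At a lower equilibrium $P_u=0$, so the equilibrium attracts a neighborhood in $\cV$. At an upper equilibrium $e$, we identify the range of $P_u$ with $\R$ and set
$$
\ell(e+z_0):=P_u\big(z_0-z[P_sz_0](0)\big).
$$
This function is analytic near $e$, and $D\ell(e)=P_u\ne0$. For $u_0$ near $e$, if $\ell(u_0)=0$ then $\Phi_t(u_0)\to e$. Conversely, if $\Phi_t(u_0)$ stays within distance $\rho_0$ of $e$ for all $t\ge0$, then $\ell(u_0)=0$.
\end{rem}

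\section{Attainability of the Equilibrium Configurations}
Let $\Sigma\subset X_0$ be the set of data from which at least one weak solution converges to an upper equilibrium. From a datum outside $\Sigma$, every weak solution converges exponentially to a lower equilibrium. Let $\cR:=\{u_0\in\cV:t^+(u_0)=\infty\}$.

To study $\Sigma$ we pull back the local stable manifold by the flow, as in \cite[Section 6.1]{He}. This requires the following backward uniqueness result; see \cite{BT} and \cite[Chapter III, Lemma 6.2]{Te}. Let $\cA$ be positive and self-adjoint in a Hilbert space with norm $|\cdot|$. Let $y\in L^\infty(0,T;D(\cA^{1/2}))\cap L^2(0,T;D(\cA))$ satisfy $|\dot y+\cA y|\le k|\cA^{1/2}y|$ with $k\in L^2(0,T)$. If $y(T)=0$, then $y\equiv0$.

\begin{lemm}\label{le:dense}
If $0<T<t^+(u_0)$, then $D\Phi_T(u_0)$ has dense range in $\cV$.
\end{lemm}
\begin{proof}
The linearized equation is $\dot z+\cA z=M(t)z$, with $M(t):=D\mathcal F(\Phi_t(u_0))$. As $W^{2,2}\subset L^\infty\cap W^{1,3}$, we have $\|M(t)z\|_{X_0}\le k(t)\|z\|_\cV$, where $k$ is a multiple of $1+\|Av\|$. So $k\in L^2(0,T)$, and $k$ is locally bounded on $(0,T]$. In particular, $z\in L^2(0,T;X_1)\cap W^{1,2}(0,T;X_0)$.

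Let $[z,y]:=\langle\cA^{1/2}z,\cA^{1/2}y\rangle$ be the product of $\cV$. For $y\in X_1$, define $M^\dagger y\in\cV$ by $[z,M^\dagger y]=\langle Mz,\cA y\rangle$. Then $\|M^\dagger y\|_\cV\le k\|y\|_{X_1}$.

Suppose that $y_T\in\cV$ is orthogonal to the range, and solve $-\dot y+\cA y=M^\dagger y$ backward from $y(T)=y_T$. The usual Galerkin estimates, first near $T$ where $k$ is bounded, give a solution in $L^2(0,T;X_1)\cap W^{1,2}(0,T;X_0)$. For each $T'<T$ it also belongs to $L^\infty(0,T';X_1)\cap L^2(0,T';X_{3/2})$. The product $[z,y]$ is constant in time, and $z(0)$ is arbitrary, so $y(0)=0$. Backward uniqueness in the space $\cV$, applied to $y(T'-t)$, gives $y(T')=0$. Letting $T'\to T$, we conclude that $y_T=0$.
\end{proof}

\begin{theo}\label{th:gen}
The set $\Sigma$ has the following properties.
\begin{itemize}
\item[\rm(a)] It is closed in $X_0$, and its only points with $H\le2g$ are the upper equilibria.
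\item[\rm(b)] Each point of $\Sigma\cap\cR$ has a neighborhood in $\cV$ in which $\Sigma$ is an analytic submanifold of codimension one.
\item[\rm(c)] Either $X_0\setminus\Sigma$ is open and dense in $X_0$, or there is a nonempty open set $\mathcal O\subset X_0$ such that $t^+(u_0)<\infty$ for every $u_0\in\mathcal O\cap\cV$.
\end{itemize}
\end{theo}
\begin{proof}
(a) Let $u_n$ be weak solutions converging to upper equilibria, with $u_n(0)\to u_0$ in $X_0$. On bounded intervals, $v_n$ is bounded in $L^\infty(L^2)\cap L^2(V)$ and $(Sv_n)_t$ is bounded in $L^{4/3}(V')$. By the Aubin--Lions and Ascoli theorems, along a subsequence, $v_n$ converges in $L^2_{loc}(L^2)$, in $L^2$ for a.a.\ $t$, and weakly in $L^2$ for all $t$. Also, $(m_n,\varphi_n)$ converges locally uniformly. We can therefore pass to the limit in \eqref{weak} and, by lower semicontinuity, in \eqref{en} for $s=0$ and a.a.\ $s$. The limit is a weak solution with datum $u_0$. All the $u_n$ satisfy \eqref{up} with $\tau=\infty$ and the same constants, and hence so does the limit. Thus $u_0\in\Sigma$.

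If a solution tends to an upper equilibrium, then $H(0)\ge2g+\kappa\nu\int_0^\infty\|\nabla v\|^2$. So $H(0)\le2g$ forces $v\equiv0$. Then \eqref{weak} gives $\sin\varphi\equiv0$, and the solution is constant.

(b) We first show that $\Sigma=\{\ell=0\}$ in a small neighborhood $\mathcal W\subset\cV$ of an upper equilibrium $e$. One inclusion is contained in Remark \ref{re:ell}. For the other, let $u$ be a weak solution that tends to an upper equilibrium, with $\varepsilon:=\|u(0)-e\|_\cV$ small. Then $H(0)\le\Lambda_0^2$, $F_{\Lambda_0}(0)\le2g+C\varepsilon^2$ and $F_{\Lambda_0}(t)\to2g$. By \eqref{F} and \eqref{dd},
$$
\int_0^\infty\|\nabla v\|^2+\sup_{t\ge0}d^2(t)\le C\varepsilon^2 .
$$
Since $\varphi$ is continuous, $u$ stays within $C\varepsilon$ of $e$ in $X_0$. Moreover, every unit interval contains some $s\in G$ with $\|u(s)-e\|_\cV\le C\varepsilon$. By Lemma \ref{le:ws}, $u$ is a global strong solution and $\|u(t)-e\|_\cV\le C\varepsilon$ for $t\ge2$. On $[0,2]$ it is close to $e$ by continuous dependence. For small $\varepsilon$ it therefore stays within $\rho_0$ of $e$, and $\ell(u(0))=0$. We shrink $\mathcal W$ so that $D\ell\neq0$ in $\mathcal W$.

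Now let $u_0\in\Sigma\cap\cR$. By Lemma \ref{le:ws}, $\Phi_t(u_0)$ is the only weak solution with this datum. By Theorem \ref{th:strong}, it converges in $\cV$ to an upper equilibrium $e$. Choose $T>0$ with $\Phi_T(u_0)\in\mathcal W$. For data near $u_0$ in $\cV$, every weak solution is strong on $[0,T+1]$. Hence $\Sigma=\{\ell\circ\Phi_T=0\}$ near $u_0$. The function $\ell\circ\Phi_T$ is analytic, and its derivative at $u_0$ is nonzero by Lemma \ref{le:dense}.

(c) If the interior $\mathcal O$ of $\Sigma$ is nonempty, then $\mathcal O\cap\cV$ is open in $\cV$. By (b), it cannot meet $\cR$.
\end{proof}

Theorem \ref{th:gen}(b) at an upper equilibrium also shows that $\Sigma$ contains nonstationary data with energy arbitrarily close to $2g$. So no larger energy threshold guarantees convergence to the lower equilibrium.

We conclude with three cases in which no assumption on regularity is needed. The last one combines Lemma \ref{le:W} with Ladyzhenskaya's method of estimating $v_t$ \cite{La}.

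\begin{theo}\label{th:uncond}
The following statements hold.
\begin{itemize}
\item[\rm(a)] In the planar problem, where $\Omega\subset\R^2$ and $v=(v_1,v_2,0)$, the set $X_0\setminus\Sigma$ is open and dense.
\item[\rm(b)] In three dimensions, given $R$, for all large $\nu$ the set $\Sigma$ is an analytic hypersurface in the region $\{\|\nabla v_0\|+|m_0|<R\}$ of $\cV$.
\item[\rm(c)] In three dimensions, there is $\nu_0=\nu_0(\Omega,\kappa,g)$ such that, for $\nu\ge\nu_0$, all data $(0,\omega_0,\varphi_0)$ belong to $\cR$. For each $\varphi_0$, the values $\omega_0\in\R$ for which such a datum lies in $\Sigma$ form an infinite set without accumulation points.
\end{itemize}
\end{theo}
\begin{proof}
(a) The proof of Theorem \ref{th:gen}, and of the results on which it relies, uses the dimension only through Sobolev inequalities that also hold in the plane. There $\|v\cdot\nabla v\|^2\le C\|v\|\,\|\nabla v\|^2\|Av\|$, so the last term in \eqref{H1} can be replaced by $C\|v\|^2\|\nabla v\|^4$. Gronwall's lemma and \eqref{en} give $\cR=\cV$, and Theorem \ref{th:gen}(c) applies.

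(b) By \eqref{en}, $|\omega|$ and $\|v\|$ are bounded in terms of $R$, uniformly in $\nu$. For large $\nu$, \eqref{H1} shows that $\frac d{dt}\|\nabla v\|^2<0$ whenever $\|\nabla v\|=R+1$. So the region is contained in $\cR$, and Theorem \ref{th:gen}(b) applies.

(c) Replacing $(t,v,m)$ by $(\nu t,v/\nu,m/\nu)$, we may assume that $\nu=1$ and that $g$ is as small as we wish. In the next two steps the constants do not depend on $g$. Let $u$ be the strong solution, and put
$$
y:=v_t,\qquad\Lambda(t):=1+|m(t)|,\qquad q:=\Lambda^{1/2}\|v\|^2+\Lambda^{-3/2}\|y\|^2 .
$$
From $\dot K+\|\nabla v\|^2=g\sin\varphi\,(b,v)$ and $v(0)=0$ we get
\begin{equation}\label{gradq}
\|v\|\le Cg,\qquad\|\nabla v\|^2\le C\|v\|(\|y\|+g)\le C\Lambda^{1/2}(q+g^2).
\end{equation}

\emph{Step 1.} We claim that, if $s>0$, $g(t-s)\le\frac12$ and $q\le g$ on $[s,t]$, then
\begin{equation}\label{claim}
q(t)\le C_1e^{-c(t-s)}q(s)+C_1g^2 .
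\end{equation}
On this interval $m$ varies by at most $\frac12$. So $\Lambda(\cdot)$ is within a factor $2$ of $\Lambda(s)$, which we now call $\Lambda$. By \eqref{gradq}, $\|\nabla v\|\le C\Lambda^{1/4}$ and $\|v\|_3^2\le C\|v\|\,\|\nabla v\|\le Cg$. If $\Lambda\ge2$, then $|m|\ge\Lambda/4$ and we take $W:=W_0$. If $\Lambda<2$, we take $W:=0$ and omit the terms that contain it as a factor. In both cases $(b,W)=0$, $SW=W$, and \eqref{W} and \eqref{rW} hold. Set
$$
\mathcal E_0:=K+\frac{g\cos\varphi}m\,(v,W),\qquad\mathcal E_1:=\tfrac12(Sy,y)-g\sin\varphi\,(y,W).
$$
For $\Lambda\ge2$ we have $\frac d{dt}(\cos\varphi/m)=-\sin\varphi+O(g/\Lambda)$. Since $\frac d{dt}(v,W)=r(W)$, in both cases
$$
\dot{\mathcal E}_0+\|\nabla v\|^2\le g\sin\varphi\,(v,b-W)+Cg\Lambda^{-1}\big(g|(v,W)|+|r(W)|\big)\le Cg\Lambda^{-1/4}\|\nabla v\|+Cg\|\nabla v\|^2 .
$$
Differentiating \eqref{weak} in time, we have, for $w\in V$,
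\begin{align*}
(S\dot y,w)={}&g\omega\cos\varphi\,(b,w)-(\nabla y,\nabla w)-2\omega(e_3\times y,w)\\
&-2\dot\omega(e_3\times v,w)+(y\cdot\nabla w,v)+(v\cdot\nabla w,y),
\end{align*}
where $|\dot\omega|\le C(g+\|y\|)$. With $w=W$, \eqref{W} and \eqref{cor} give $|(\dot y,W)|\le C(\Lambda^{3/4}\|\nabla y\|+g)$. With $w=y$ we then find
\begin{align*}
\dot{\mathcal E}_1+\|\nabla y\|^2&=g\omega\cos\varphi\,(y,b-W)-g\sin\varphi\,(\dot y,W)-2\dot\omega(e_3\times v,y)+(y\cdot\nabla y,v)\\
&\le Cg\Lambda^{3/4}\|\nabla y\|+Cg^2+Cg^{1/2}\|\nabla y\|^2 .
\end{align*}
Moreover, $|\mathcal E_0-K|\le Cg\Lambda^{-3/4}\|v\|$ and $|\mathcal E_1-\frac12(Sy,y)|\le Cg\Lambda^{1/4}\|y\|$. For small $g$, Young's inequality yields
$$
\dot{\mathcal E}_0+c\,\mathcal E_0\le Cg^2\Lambda^{-1/2},\qquad\dot{\mathcal E}_1+c\,\mathcal E_1\le Cg^2\Lambda^{3/2},
$$
and \eqref{claim} follows.

\emph{Step 2.} Integrating \eqref{H1} and using $v(0)=0$, we get $h^{-1}\int_0^h\|y\|^2\le Cg^2+o(1)$ as $h\to0$. So $q(s_0)\le Cg^2$ for some small $s_0>0$. Fix $\bar t$ with $C_1e^{-c\bar t}\le\frac12$, and let $g\le1/(2\bar t)$. Iterating \eqref{claim} over intervals of length $\bar t$ gives $q\le C_2g^2$ for as long as $q\le g$. If $C_2g<1$, this bound persists on $[s_0,t^+)$ by continuity. Since $|\dot m|\le g$, \eqref{gradq} shows that $u$ is bounded in $\cV$ on bounded intervals. Hence $t^+=\infty$.

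\emph{Step 3.} Fix $\varphi_0$ and let $\varphi_\infty(\omega_0)$ be the terminal angle. Let $\omega_0>1$, and let $t_1$ be the first time at which $m=1$. Then $t_1\ge(\omega_0-1)/g$, and $\dot\varphi\ge1-Cg\ge\frac12$ on $[0,t_1]$. Since $H(t_1)\le1$, Theorem \ref{th:main} bounds $\int_{t_1}^\infty|\omega|$ independently of $\omega_0$. Therefore $\varphi_\infty\to\infty$ as $\omega_0\to\infty$.

Let $\Sigma_0$ be the closed set of exceptional values of $\omega_0$. By Remark \ref{re:ell}, $\varphi_\infty$ is locally constant outside $\Sigma_0$, so $\Sigma_0$ is unbounded. By the proof of Theorem \ref{th:gen}(b), $\Sigma_0$ is locally the zero set of an analytic function, and $\varphi_\infty$ is locally constant on $\Sigma_0$. The accumulation points of $\Sigma_0$ thus form an open and closed subset of $\R$. If this subset were nonempty, we would have $\Sigma_0=\R$ and $\varphi_\infty$ would be constant, a contradiction.
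\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} C. Bardos and L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, \emph{Arch. Rational Mech. Anal.} 50 (1973), 10--25.
\bibitem{DGMZ} K. Disser, G.P. Galdi, G. Mazzone and P. Zunino, Inertial motions of a rigid body with a cavity filled with a viscous liquid, \emph{Arch. Ration. Mech. Anal.} 221 (2016), 487--526.
\bibitem{DC} C.R. Doering and P. Constantin, Energy dissipation in shear driven turbulence, \emph{Phys. Rev. Lett.} 69 (1992), 1648--1651.
\bibitem{Ga} G.P. Galdi, Stability of permanent rotations and long-time behavior of inertial motions of a rigid body with an interior liquid-filled cavity, arXiv:1704.01438.
\bibitem{GMNS} G.P. Galdi, V. M\'acha, \v S. Ne\v casov\'a and B. She, On the motion of a pendulum with a cavity filled with a compressible fluid, arXiv:2210.16950.
\bibitem{GM1} G.P. Galdi and G. Mazzone, On the motion of a pendulum with a cavity entirely filled with a viscous liquid, in \emph{Recent Progress in the Theory of the Euler and Navier--Stokes Equations}, London Math. Soc. Lecture Note Ser. 430, Cambridge University Press, 2016.
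\bibitem{GM2} G.P. Galdi and G. Mazzone, Stability and long-time behavior of a pendulum with an interior cavity filled with a viscous liquid, arXiv:1707.04167.
\bibitem{GM3} G.P. Galdi and G. Mazzone, Nonlinear stability analysis of a spinning top with an interior liquid-filled cavity, arXiv:2002.02278.
\bibitem{HJ} A. Haraux and M.A. Jendoubi, \emph{The Convergence Problem for Dissipative Autonomous Systems}, Springer, 2015.
\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{Ho} E. Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik, \emph{Math. Ann.} 117 (1941), 764--775.
\bibitem{Ka} T. Kato, Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary, in \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984, 85--98.
\bibitem{KK} N.D. Kopachevsky and S.G. Krein, \emph{Operator Approach to Linear Problems of Hydrodynamics}, Vol. 2, Birkh\"auser, 2003.
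\bibitem{La} O.A. Ladyzhenskaya, \emph{The Mathematical Theory of Viscous Incompressible Flow}, 2nd ed., Gordon and Breach, 1969.
\bibitem{MD} I. MacPherson and M. Dumberry, Dissipation in rapidly rotating fluid spheres caused by weak longitudinal libration, \emph{J. Fluid Mech.} 1007 (2025), A1.
\bibitem{MPS1} G. Mazzone, J. Pr\"uss and G. Simonett, A maximal regularity approach to the study of motion of a rigid body with a fluid-filled cavity, arXiv:1804.05403.
\bibitem{MPS2} G. Mazzone, J. Pr\"uss and G. Simonett, On the motion of a fluid-filled rigid body with Navier boundary conditions, arXiv:1809.03852.
\bibitem{Po} H. Poincar\'e, Sur la pr\'ecession des corps d\'eformables, \emph{Bull. Astronomique} 27 (1910), 321--356.
\bibitem{Se} J. Serrin, The initial value problem for the Navier--Stokes equations, in \emph{Nonlinear Problems}, University of Wisconsin Press, 1963, 69--98.
\bibitem{Te} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.
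\bibitem{VCN} S. Vantieghem, D. C\'ebron and J. Noir, Latitudinal libration driven flows in triaxial ellipsoids, arXiv:1512.08281.
\end{thebibliography}
\end{document}
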